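# Bloch's Conjecture and Varieties with Few Holomorphic Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that three conjectures on algebraic cycles, each stated only for varieties lacking certain holomorphic forms, imply much more general conjectures about varieties which have such forms. Bloch's conjecture for varieties with no forms is equivalent to Voisin's conjecture on products of 0-cycles, and to Bloch's conjecture for all dominant rational maps. The injectivity of the Abel-Jacobi map on threefolds without 1-forms and 2-forms implies Bloch's conjecture for all correspondences between surfaces, and the conjectures of Nori and Beauville for codimension 2 cycles on abelian varieties. The decomposability of higher cycles on the same threefolds implies Voisin's countability conjecture for all smooth projective varieties.

## Introduction

Let $X$ be a smooth projective complex variety, $CH_0(X)^0$ the group of 0-cycles of degree zero, and $T(X)\subset CH_0(X)^0$ the Albanese kernel. By Mumford [18] and Roitman [22], a nonzero holomorphic form of positive degree forces $CH_0(X)^0\ne0$. The simplest form of Bloch's conjecture is the converse:

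**(B)** $CH_0(X)=\mathbb Z$ whenever $H^0(X,\Omega^p)=0$ for all $p>0$.

For surfaces not of general type this is in [4]. A proof for all surfaces has recently been announced in [21]; we do not use it. In dimension $\ge3$ the conjecture is open.

There are also conjectures for varieties which do have forms, predicting that a part of $CH_0(X)$ vanishes when the corresponding forms do. They appear much stronger than (B). Our first result says that several of them are not.

**0.1. Theorem.** *The following assertions, each taken for smooth projective varieties of all dimensions, are equivalent.*

(a) *Conjecture* (B).

(b) *A dominant rational map $X'\dashrightarrow X$ which is bijective on holomorphic forms of every degree induces an isomorphism $CH_0(X')_{\mathbb Q}\to CH_0(X)_{\mathbb Q}$.*

(c) *Let $\sigma$ be an automorphism of $X$ of finite order, and $R\in\mathbb Q[x]$. If $R(\sigma^*)$ kills the holomorphic forms of positive degree, then $R(\sigma_*)$ kills $CH_0(X)^0_{\mathbb Q}$.*

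(d) (Voisin's conjecture [26].) *Let $\dim X=n$ and $H^0(X,\Omega^p)=0$ for $0<p<n$. For $m>p_g(X)$ and $z_1,\dots,z_m\in CH_0(X)^0$ we have*
$$\sum_{\sigma\in\mathfrak S_m}\operatorname{sgn}(\sigma)^{n+1}\,z_{\sigma(1)}\times\dots\times z_{\sigma(m)}=0\quad\text{in }CH_0(X^m)_{\mathbb Q}.$$

For a K3 surface, (d) says that $z_1\times z_2=z_2\times z_1$. The closest earlier result we know is that of Voisin [28], who derives cases of (d) for complete intersections from the generalized Hodge conjecture and the standard conjectures.

We next turn to cycles of codimension 2. Let $CH^2_{\rm AJ}(X)$ be the kernel of the Abel-Jacobi map, and $CH^2_{\rm ind}(X,1)$ the quotient of the higher Chow group $CH^2(X,1)$ by the image of $\operatorname{Pic}(X)\otimes\mathbb C^*$. Both groups are expected to vanish rationally when $X$ has no 2-forms. These questions are studied by M. Saito [24], who proves the vanishing of the first group for certain fibrations. We need only the following special cases:

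**(A)** $CH^2_{\rm AJ}(W)=0$ for every smooth projective threefold $W$ with $h^{1,0}=h^{2,0}=0$.

**(D)** $CH^2_{\rm ind}(W,1)_{\mathbb Q}=0$ for every such threefold.

**0.2. Theorem.** *Conjecture* (A) *implies the following.*

(i) (Bloch's conjecture for correspondences [3].) *Let $X$ be a smooth projective variety, $S$ a smooth projective surface, and $\Gamma\in CH^2(X\times S)$. If $\Gamma^*H^0(S,\Omega^2)=0$, then $\Gamma_*T(X)=0$.*

(ii) *Nori's conjecture* [20], *in the form $CH^2_{\rm AJ}(X)\subset CH^2_{\rm alg}(X)$, holds for a product if it holds for the factors. It holds for every variety dominated by a product of curves and surfaces.*

(iii) (Beauville's conjecture in codimension 2, see [1].) *For an abelian variety $A$, the cycle class map is injective on $CH^2_{(0)}(A)$, and the Abel-Jacobi map is injective on $CH^2_{(1)}(A)$.*

**0.3. Theorem.** *Conjecture* (D) *implies Voisin's countability conjecture* [26]*: the group $CH^2_{\rm ind}(X,1)_{\mathbb Q}$ is countable for every smooth projective variety $X$.*

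It was known that countability for $X$ follows from the injectivity of the reduced higher Abel-Jacobi map for $X$ itself, see [17], [24]. In (0.3) this injectivity is assumed only in a case where the target of that map is zero. Likewise, Nori's conjecture is known to give the nilpotence of homologically trivial self-correspondences of regular surfaces [26], whereas (0.2)(i) gives vanishing.

Both theorems follow from an unconditional statement on birational motives. Let $b(X)$ be the birational motive of $X$, and let $\tilde b(X)$ and $t(X)$ be its direct factors corresponding to $CH_0(X)^0$ and $T(X)$, see (1.2).

**0.4. Theorem.** *For smooth projective varieties $X$ and $X'$, there is a smooth projective variety $W$ with $h^{1,0}=h^{2,0}=0$ such that $t(X)\otimes\tilde b(X')$ is a direct factor of $b(W)$.*

The proofs of (0.1) and (0.4) use diagonal quotients $(Y\times Z)/G$, chosen so that the unwanted forms are not invariant while the cycles in question survive. In (0.1) the auxiliary factor $Z$ must afterwards be cancelled. We do this by degenerating $Z$ to a union of rational varieties and reading off the cycles from the dual complex. Degenerating an auxiliary factor in order to cancel it is reminiscent of an argument of Gabber [11]. The invariant that we use is due to Gillet–Soulé [12] and Bondarko–Sosnilo [7], and its behavior in families is studied by Burke [8].

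We do not prove (A), (B) or (D), so the assertions listed in (0.1)–(0.3) remain open. What we prove is that a counterexample to any of them would produce a counterexample to one of these three.

Sect. 1 collects the facts on birational motives that we need. Theorem (0.4) is proved in Sect. 2, and (0.2) and (0.3) are deduced in Sect. 3. The degenerations are constructed in Sect. 4, and Sect. 5 contains the proof of (0.1).

Varieties are defined over $\mathbb C$, and smooth projective varieties are connected unless they arise as resolutions of divisors. A *form* means a global holomorphic form. Representations of finite groups are defined over $\mathbb Q$, and hence are self-dual.

## 1. Birational motives

**1.1. The category** (see [16]). Let $\mathcal B$ be the pseudo-abelian $\mathbb Q$-linear tensor category generated by objects $b(X)$, for $X$ smooth projective, with
$$\operatorname{Hom}(b(X),b(Y))=CH_0(Y_{\mathbb C(X)})_{\mathbb Q}.$$
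This group is the quotient of $CH_{\dim X}(X\times Y)_{\mathbb Q}$ by the cycles supported on $D\times Y$ for some divisor $D\subset X$. Composition is induced by that of correspondences. Thus a morphism is determined by its value at the generic point.

Rational maps define morphisms, and birational maps define isomorphisms. If $X$ dominates $Y$, then $b(Y)$ is a direct factor of $b(X)$. The group $CH_0(X)_{\mathbb Q}$ is a covariant functor on $\mathcal B$, and $H^0(X,\Omega^p)$ is a contravariant functor.

For an object $M$ with an action of a finite group $G$ and a representation $\rho$ of $G$, put $M[\rho]=(\rho\otimes M)^G$. If $G$ acts on $Y$, and $X$ is a smooth projective model of $Y/H$ for a subgroup $H$, then
$$b(X)=b(Y)^H=b(Y)[\mathbb Q^{G/H}].\tag{1.1.1}$$
This is seen by computing pull-back and pushforward at the generic points.

**1.2. The Albanese projector** (see [19]). Let $n=\dim X\ge1$. Choose a point $o\in X$ and a very ample class $h$. The homomorphism
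$$\lambda:\operatorname{Pic}^0(X)\to\operatorname{Alb}(X),\qquad D\mapsto\operatorname{alb}(D\cdot h^{n-1})$$
is an isogeny. The Poincaré bundle gives a correspondence $\pi_1$ with
$$\pi_1(x)=\lambda^{-1}(\operatorname{alb}(x-o))\cdot h^{n-1}$$
for points $x$ over any extension field. Put $\pi_0(x)=o$ and $\pi=\mathrm{id}-\pi_0-\pi_1$. Then $\pi_0,\pi_1,\pi$ are orthogonal idempotents of $b(X)$, and we write accordingly
$$b(X)=\mathbf 1\oplus a(X)\oplus t(X),\qquad\tilde b(X)=a(X)\oplus t(X).$$
The projector $\pi_1$ factors through a smooth curve section of $X$, and acts as the identity on $H^1(X,\mathbb Q)$.

Let $p$ be an idempotent of $b(X)$ whose value at the generic point has degree zero and trivial Albanese invariant. Then $\pi p=p$, so the image of $p$ is a direct factor of $t(X)$. It follows that $t(X)$ is independent of the choices up to isomorphism, and that
$$\tilde b(X)\otimes\tilde b(X')\text{ is a direct factor of }t(X\times X').\tag{1.2.1}$$

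**1.3. Lemma.** *The groups*
$$\mathcal A(X)=CH^2_{\rm AJ}(X)_{\mathbb Q},\qquad\mathcal I(X)=CH^2_{\rm ind}(X,1)_{\mathbb Q}$$
*define contravariant additive functors on $\mathcal B$. Both vanish on points and curves.*

*Proof.* (Compare [14].) Correspondences commute with the cycle map to Deligne cohomology, and preserve decomposable cycles by the projection formula. So they act on both groups.

Suppose that $\Gamma$ is supported on $D\times Y$, and let $\tilde D$ be a resolution of $D$. Then $\Gamma^*:CH^2(Y,j)_{\mathbb Q}\to CH^2(X,j)_{\mathbb Q}$ factors through $CH^1(\tilde D,j)_{\mathbb Q}$. For $j=0$ this group injects into Deligne cohomology, so $\Gamma^*\mathcal A(Y)=0$. For $j=1$ it is spanned by locally constant functions, whose pushforward is decomposable.

The last assertion is clear. ∎

## 2. Removing the 1-forms and the 2-forms

Let $G=\mathfrak S_k$ with $k\ge2$, and let $V\subset\mathbb Q^k$ be the representation consisting of the vectors with sum zero.

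**2.1. Proposition.** *For every smooth projective variety $X$ there is a smooth projective variety $Y$ with an action of $G$ such that*

(i) $H^0(Y,\Omega^1)=0$ *and* $H^0(Y,\Omega^2)^G=0$,

(ii) *$t(X)\otimes V$ is a $G$-equivariant direct factor of $b(Y)$.*

*Proof.* We may assume $n=\dim X\ge2$, since otherwise $t(X)=0$. Embed $X$ by $h$, and project it to $B=\mathbb P^{n-1}$ from a general linear subspace $\Lambda$ of codimension $n$. Put $K=\mathbb C(B)$. The generic fiber is a smooth geometrically connected curve $j:F\hookrightarrow X_K$ of class $h^{n-1}$, and $K(F)=\mathbb C(X)$. We take $o\in X\cap\Lambda$, so that $o\in F(K)$.

Let $J$ be the Jacobian of $F$. The composition of
$$\operatorname{Pic}^0(X)_K\xrightarrow{\ j^*\ }J\xrightarrow{\ \alpha\ }\operatorname{Alb}(X)_K$$
is $\lambda$. Put $P=(\operatorname{Ker}\alpha)^0$. For a sufficiently divisible integer $N>0$, we get a homomorphism
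$$u=N(\mathrm{id}-j^*\lambda^{-1}\alpha):J\to P.$$
Since $j_*j^*D=D\cdot h^{n-1}$, every point $x$ of $F$ over an extension of $K$ satisfies
$$j_*u(x-o)=N\pi(x).\tag{2.1.1}$$

Let $A$ be the kernel of the sum map $P^k\to P$. It extends to an abelian scheme over a dense open subset $B^\circ$ of $B$. Let $Y$ be a $G$-equivariant smooth projective compactification of its total space.

We first prove (i). A general line in $B$ corresponds to a Lefschetz pencil on a smooth surface section of $X$, and this surface has the same $H_1$ as $X$. So for general $s\in B^\circ$, the group $H_1(P_s,\mathbb Q)$ is the vanishing homology of the pencil. As a monodromy representation it is zero or absolutely irreducible, see [10, §5]. Hence $H^1(P_s)$ has no invariants, and the invariants in $H^1(P_s)^{\otimes2}$ are spanned by the polarization, which has type $(1,1)$. Since $H^1(A_s)=H^1(P_s)\otimes V$, it follows that every 1-form and every 2-form on $Y$ vanishes on the general fiber $A_s$.

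We now use the exact sequence
$$0\to\Omega^1_K\otimes\mathcal O_A\to\Omega^1_Y|_A\to\Omega^1_{A/K}\to0.$$
It shows that a 1-form on $Y$ belongs to $\Omega^1_K$. It also shows that a 2-form on $Y$ has a well-defined image in
$$\Omega^1_K\otimes H^0(A,\Omega^1_{A/K})=\Omega^1_K\otimes H^0(P,\Omega^1_{P/K})\otimes V.$$
This space has no $G$-invariants, so an invariant 2-form belongs to $\Omega^2_K$. In both cases the form comes from a rational differential form on $B$. The latter is holomorphic, being the pull-back of a holomorphic form by the zero section $B\dashrightarrow Y$. So it vanishes, and (i) follows.

For (ii), the Poincaré bundle on $J\times_KF$ defines morphisms $r_1,\dots,r_k:b(Y)\to t(X)$ with
$$r_a(p_1,\dots,p_k)=\pi(j_*p_a)$$
for every point of $A$ over an extension of $K$. They are permuted by $G$ and their sum is zero. So they give an equivariant morphism $r:b(Y)\to t(X)\otimes V$.

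Define a rational map $i:X\dashrightarrow Y$ by
$$i(x)=(u(x-o),-u(x-o),0,\dots,0).$$
By (2.1.1), the restriction of $r\circ i$ to $t(X)$ is $\mathrm{id}\otimes N(e_1-e_2)$. The translates $g\circ i$ define an equivariant morphism $t(X)\otimes\mathbb Q[G]\to b(Y)$. Its composition with $r$ is $\mathrm{id}\otimes\varphi$, where $\varphi:\mathbb Q[G]\to V$ sends $g$ to $Ng(e_1-e_2)$. The map $\varphi$ is surjective, and has an equivariant section. Hence so does $r$. ∎

**2.2. Proof of Theorem (0.4).** We may assume $m=\dim X'\ge1$. Embed $X'$ with degree $k\ge2$, and take a general linear projection $X'\to\mathbb P^m$. Its monodromy over a general line is transitive and generated by transpositions, so its monodromy group is $G=\mathfrak S_k$. Let $Y'$ be an equivariant smooth projective model of the Galois closure. By (1.1.1),
$$b(Y')^G=\mathbf 1,\qquad b(Y')[V]\simeq\tilde b(X').\tag{2.2.1}$$

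Take $Y$ as in (2.1), and let $W$ be a smooth projective model of $(Y\times Y')/G$. Then $b(W)=(b(Y)\otimes b(Y'))^G$ has the direct factor
$$t(X)\otimes b(Y')[V]\simeq t(X)\otimes\tilde b(X').$$
The space of $r$-forms on $W$ is the direct sum of the spaces
$$\bigl(H^0(Y,\Omega^p)\otimes H^0(Y',\Omega^q)\bigr)^G,\qquad p+q=r.$$
Let $r=1$ or $2$. The term with $p=0$ vanishes by (2.2.1), and the terms with $p=1,2$ vanish by (2.1)(i). ∎

## 3. Cycles of codimension two

**3.1. Reduction to threefolds.** We use two theorems of Saito [24, (0.6), (3.16)]. Let $\{W_s\}$ be the smooth members of a Lefschetz pencil on a smooth projective variety $W$ of dimension $\ge4$. Then an element of $CH^2_{\rm hom}(W)$, or of $CH^2(W,1)_{\mathbb Q}$, is zero if its restrictions to all the $W_s$ are zero.

Assume $h^{1,0}(W)=h^{2,0}(W)=0$. The same then holds for the $W_s$. Moreover, the higher Abel-Jacobi map sends $(\operatorname{Pic}(W)\otimes\mathbb C^*)_{\mathbb Q}$ isomorphically onto its target $H^2(W,\mathbb C)/H^2(W,\mathbb Q(2))$. So $\mathcal I(W)=0$ is equivalent to the injectivity of that map on $CH^2(W,1)_{\mathbb Q}$.

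By induction on the dimension, (A) implies $\mathcal A(W)=0$, and (D) implies $\mathcal I(W)=0$, for all such $W$ of dimension $\ge3$. For smaller dimension we replace $W$ by $W\times\mathbb P^3$. Combining this with (0.4), we get:

**3.2. Proposition.** *Put $\mathcal F=\mathcal A$ if* (A) *is assumed, and $\mathcal F=\mathcal I$ if* (D) *is assumed. Then for any smooth projective varieties $X,X'$ we have $\mathcal F(t(X)\otimes\tilde b(X'))=0$. Consequently,*
$$\mathcal F(X\times X')=\mathcal F(X)\oplus\mathcal F(X')\oplus\mathcal F(a(X)\otimes a(X')).$$

**3.3. Proof of Theorem (0.2).** (i) We may assume $\dim X\ge2$. An element of $T(X)$ is supported on a smooth complete intersection surface in $X$, and this surface has the same Albanese variety as $X$. So we may assume that $X$ is a surface.

By [15], a surface $S$ has an idempotent $\pi^{\rm tr}_S\in CH^2(S\times S)_{\mathbb Q}$ which is equal to its transpose. It acts on cohomology as the projection to the transcendental part $H^2_{\rm tr}(S)$. On 0-cycles over any extension field it acts as a projection onto the Albanese kernel. Put
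$$p=\pi^{\rm tr}_X\times\pi^{\rm tr}_S,\qquad\Gamma'=\pi^{\rm tr}_S\circ\Gamma\circ\pi^{\rm tr}_X=p^*\Gamma.$$

The class of $\Gamma'$ is a morphism of Hodge structures $H^2_{\rm tr}(S)\to H^2_{\rm tr}(X)$ which kills $H^{2,0}(S)$. Hence it is zero. Since $p^*\Gamma'=\Gamma'$ and $p^*$ kills $H^3(X\times S,\mathbb Q)$, the Abel-Jacobi invariant of $\Gamma'$ also vanishes. Thus $\Gamma'\in p^*\mathcal A(X\times S)$.

By (1.2), the image of $p$ in $\mathcal B$ is a direct factor of $t(X)\otimes t(S)$. So $\Gamma'=0$ by (3.2). Now $\Gamma_*$ maps $T(X)$ into $T(S)$, and agrees there with $\Gamma'_*$ after tensoring with $\mathbb Q$. Since $T(S)$ is torsion-free [23], we get $\Gamma_*T(X)=0$.

(ii) The image of $CH^2_{\rm AJ}(X)$ in the Griffiths group is torsion-free [24, (3.9)], so we may use rational coefficients. The motive $a(X)\otimes a(X')$ is a direct factor of that of a product of two curves. Hence $\mathcal A(a(X)\otimes a(X'))$ consists of algebraically trivial cycles, and the first assertion follows from (3.2). The conjecture is trivial in dimension $\le2$, and passes to direct factors in $\mathcal B$. This gives the second assertion.

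(iii) By (1.2.1) and (3.2) we have $\mathcal A(\tilde b(A)^{\otimes3})=0$, where we take $o=0$. For $I\subset\{1,2,3\}$, let $m_I:A^3\to A$ be the sum of the coordinates in $I$. Then every $\zeta\in\mathcal A(A)$ satisfies
$$\sum_I(-1)^{|I|}m_I^*\zeta=0.$$
Pulling back by $x\mapsto(nx,x,x)$, we see that the second difference of $n\mapsto[n]^*\zeta$ is constant. So this function is a polynomial in $n$ of degree $\le2$.

By definition, $[n]^*$ acts on $CH^2_{(s)}(A)$ as $n^{4-s}$. Therefore $\mathcal A(A)$ meets $CH^2_{(0)}(A)$ and $CH^2_{(1)}(A)$ trivially. Finally, a homologically trivial element of $CH^2_{(0)}(A)$ belongs to $\mathcal A(A)$, because $[n]^*$ acts on the intermediate Jacobian as $n^3$. ∎

**3.4. Lemma.** *Assume* (D). *Let $X$ be a smooth projective variety, $U$ a smooth connected curve, and $\Xi\in CH^2(X\times U,1)_{\mathbb Q}$. Then the class in $\mathcal I(X)$ of the restriction $\Xi_u$ is independent of $u\in U$.*

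*Proof.* We may assume $\dim X\ge1$. Choose divisors $D_i$ forming a basis of $NS(X)_{\mathbb Q}$, and rational 1-cycles $C_i$ with $D_i\cdot C_j=\delta_{ij}$. Put $\nu=\sum D_i\times C_i$ and
$$\Pi=(1-\pi_1^*)(1-\nu^*).$$
The operator $1-\nu^*$ maps $\operatorname{Pic}(X)_{\mathbb Q}$ into $\operatorname{Pic}^0(X)_{\mathbb Q}$, so $\Pi$ kills $\operatorname{Pic}(X)_{\mathbb Q}$. On the other hand, $\Pi$ is the identity on $\mathcal I(X)$, because $\nu$ vanishes in $\mathcal B$ and $\pi_1$ factors through a curve.

Let $C$ be the smooth compactification of $U$. The localization sequence
$$CH^2(X\times C,1)\to CH^2(X\times U,1)\to\bigoplus_{c\in C\setminus U}\operatorname{Pic}(X)$$
is compatible with the action of self-correspondences of $X$. After replacing $\Xi$ by $\Pi\,\Xi$, we may therefore assume that $\Xi$ extends to $X\times C$.

The difference $\Xi_u-\Xi_{u'}$ is the pull-back of $\Xi$ by
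$$\mathrm{id}\otimes(u-u'):b(X)\to b(X)\otimes\tilde b(C).$$
Its component in $\mathcal I(t(X))$ comes from $\mathcal I(t(X)\otimes\tilde b(C))$, which is zero by (3.2). Its other component lies in $\mathcal I(\mathbf 1\oplus a(X))=0$. ∎

**3.5. Proof of Theorem (0.3).** Let $X_k$ be a model of $X$ over a countable algebraically closed subfield $k\subset\mathbb C$. Any $\xi\in CH^2(X,1)$ is the restriction of some $\Xi\in CH^2(X_k\times T,1)$ at a complex point of $T$, where $T$ is a smooth irreducible $k$-variety.

Join this point to a $k$-rational point by an irreducible curve in $T_{\mathbb C}$, and apply (3.4) to its normalization. We find that the class of $\xi$ in $\mathcal I(X)$ comes from the countable group $CH^2(X_k,1)$. ∎

## 4. Degenerations with prescribed forms

**4.1. Weight homology of 0-cycles** (see [6], [7], [12]). Let $DM^{\rm eff}_{\rm gm}$ be Voevodsky's category of effective geometric motives over $\mathbb C$ with rational coefficients. It is a full subcategory of $DM_{\rm gm}$, and contains the motive $M(W)$ of every projective variety $W$, singular or not [25].

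The weight complex is an exact functor from $DM^{\rm eff}_{\rm gm}$ to the bounded homotopy category of effective Chow motives. Applying $CH_0$ to it and taking homology, we get homological functors $h_i$. We write $h_i(W)=h_i(M(W))$.

For $W$ smooth projective, $h_0(W)=CH_0(W)_{\mathbb Q}$ and the other $h_i(W)$ vanish. Since $CH_0(W\times\mathbb P^1)=CH_0(W)$, all the $h_i$ vanish on $M(1)$ for every effective motive $M$.

Suppose that $W$ is projective with simple normal crossings. By Mayer–Vietoris, $h_*(W)$ is the homology of the complex whose $i$-th term is
$$\bigoplus_E CH_0(E)_{\mathbb Q}\otimes\operatorname{or}(E).\tag{4.1.1}$$
Here $E$ runs over the connected components of the intersections of $i+1$ components of $W$, and $\operatorname{or}(E)$ is the orientation line of the corresponding simplex. We call these $E$ the strata. This description is compatible with automorphisms of $W$.

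**4.2. Lemma.** *Let $p:\mathcal W\to T$ be a projective surjective morphism from a smooth connected variety to a smooth curve. Let a finite group $G$ act on $\mathcal W$ over $T$. Assume that, for all $t$ in a dense open subset, the fiber $W_t$ is smooth and connected and $CH_0(W_t)^G_{\mathbb Q}=\mathbb Q$. Then every fiber $W_0$ satisfies $h_i(W_0)^G=0$ for $i\ne0$.*

For trivial $G$ this is a special case of a conjecture in [8].

*Proof.* Let $e$ be the average of the graphs of the elements of $G$, viewed as a cycle on $\mathcal W\times_T\mathcal W$. Let $\Sigma$ be a $G$-invariant rational 1-cycle on $\mathcal W$ of degree one over $T$. Put $\Gamma_1=\mathcal W\times_T\Sigma$.

By hypothesis, $e-\Gamma_1$ vanishes on the general fibers of the first projection. The argument of Bloch and Srinivas ([5], [27, Thm. 10.19]) gives
$$e=\Gamma_1+\Gamma_2\quad\text{in }CH_{\dim\mathcal W}(\mathcal W\times_T\mathcal W)_{\mathbb Q},$$
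where $\Gamma_2$ is supported on $D\times_T\mathcal W$ for a divisor $D\subset\mathcal W$. Let $\tilde D$ be a resolution of $D$, with projection $q:\tilde D\to T$. Then $\Gamma_2$ lifts to $\tilde D\times_T\mathcal W$.

We use the triangulated category of rational motives over $T$ [9]. If $p_a:\mathcal W_a\to T$ are projective and the $\mathcal W_a$ are smooth, then
$$\operatorname{Hom}\bigl(p_{2*}\mathbb Q,\;p_{1*}\mathbb Q(r)[2r]\bigr)=CH_{\dim\mathcal W_1-r}(\mathcal W_1\times_T\mathcal W_2)_{\mathbb Q},$$
compatibly with composition [13]. So the endomorphism $\Gamma_1$ of $p_*\mathbb Q$ factors through $\mathbb Q_T$, and $\Gamma_2$ factors through $q_*\mathbb Q(-1)[-2]$.

Restrict to $0\in T$ by proper base change, and take duals. The averaging projector of $G$ on $M(W_0)$ is then the sum of a morphism factoring through $\mathbb Q$ and a morphism factoring through $M(q^{-1}(0))(1)[2]$. For $i\ne0$, the functor $h_i$ kills both objects. ∎

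**4.3. Elementary representations.** Let a finite group $G$ act on a finite set $I=I_1\sqcup\dots\sqcup I_m$, permuting the parts. Assume $k_j=|I_j|\ge2$. Let $V_j\subset\mathbb Q^{I_j}$ be the subspace of vectors with sum zero. Then $G$ acts on $V_1\otimes\dots\otimes V_m$, where the factors are permuted without signs.

We call a representation *elementary* if it has the form
$$\tau=\varepsilon\otimes V_1\otimes\dots\otimes V_m$$
for such a set $I$ and a character $\varepsilon:G\to\{\pm1\}$.

**4.4. Proposition.** *Let $\tau$ be an elementary representation of $G$. There exist a smooth curve $T$ with a point $0$, a smooth connected variety $\mathcal Z$ projective over $T$ of relative dimension $d\ge1$, and an action of $G$ on $\mathcal Z$ over $T$, with the following properties.*

(i) *For $t\ne0$ the fiber $Z_t$ is smooth and connected. It has no $p$-forms for $0<p<d$, and $H^0(Z_t,\Omega^d)\simeq\tau_{\mathbb C}$.*

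(ii) *For every smooth projective variety $Y$ with an action of $G$, there is an equivariant injection*
$$\tau\otimes CH_0(Y)_{\mathbb Q}\hookrightarrow h_d(Y\times Z_0).$$

*Proof.* We first realize $\tau$ by logarithmic forms. Let $B=\prod_j\mathbb P(V_{j,\mathbb C})$, where $\mathbb P(V_{j,\mathbb C})\simeq\mathbb P^{k_j-2}$ is the space of lines. The coordinates $x_i$ $(i\in I_j)$ define $k_j$ hyperplanes in general position in the $j$-th factor; they are empty if $k_j=2$. So the invariant section
$$P=\prod_{i\in I}x_i$$
of the $G$-linearized ample line bundle $L=\mathcal O(k_1,\dots,k_m)$ defines a divisor $D_B$ with simple normal crossings.

The sections of $\omega_B(D_B)$ are the forms $\ell\,\Omega/P$. Here $\ell$ is a multilinear function on $\prod V_j$, and $\Omega$ is the contraction of a constant volume form on $\bigoplus V_j$ with the $m$ Euler vector fields. The group $G$ acts on $\Omega$ by a character $\delta:G\to\{\pm1\}$.

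Choose a multiple $n\ge3$ of $|G|$, and put
$$\mathbf P=\operatorname{Proj}\operatorname{Sym}\bigl(\mathcal O_B^{\oplus(n-1)}\oplus L\bigr),\qquad\xi=\mathcal O_{\mathbf P}(1),\qquad d=\dim\mathbf P-1.$$
We let $g\in G$ exchange the first two summands $\mathcal O_B$ if $\varepsilon(g)\delta(g)=-1$, and fix each summand $\mathcal O_B$ otherwise. The line bundle $\xi$ is $G$-linearized and globally generated. It is big, because $\xi^{d+1}=L^{\dim B}>0$.

Let $y_1,\dots,y_{n-1}\in H^0(\xi)$ and $z\in H^0(\xi\otimes L^{-1})$ be the fiber coordinates. The invariant section
$$f_0=y_1\cdots y_{n-1}\,z\,P\in H^0(\mathbf P,\xi^n)$$
defines a divisor $D$ with simple normal crossings. Its strata are projective bundles over products of linear spaces. In particular its 1-dimensional strata are rational curves.

The sections of $\omega_{\mathbf P}(D)$ are the forms
$$\frac{\ell\,\Omega}{P}\wedge d\log\frac{y_1}{z}\wedge\dots\wedge d\log\frac{y_{n-1}}{z}.\tag{4.4.1}$$
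By our choice of the action, those with $\ell$ defined over $\mathbb Q$ form a representation isomorphic to $\tau$.

Next we smooth $D$. The invariant sections of $\xi^n$ have no base point. Indeed, given an orbit, take a section $s$ of $\xi$ vanishing nowhere on it, and consider $(\prod_g gs)^{n/|G|}$. So a general invariant section $f_1$ defines a smooth divisor which avoids the 0-dimensional strata of $D$.

Let $\mathcal Z'\subset\mathbf P\times T$ be defined by $f_0+tf_1=0$. Here $T$ is an open neighborhood of $0$ in $\mathbb A^1$ such that the fibers $Z_t$ are smooth for $t\ne0$. By Kawamata–Viehweg vanishing, $H^i(\mathbf P,\xi^{-n})=0$ for $i\le d$. Hence $Z_t$ is connected and $H^p(Z_t,\mathcal O)=0$ for $0<p<d$. Multiplication by $f_0/(f_0+tf_1)$, followed by the residue map, gives an equivariant isomorphism
$$H^0(\mathbf P,\omega_{\mathbf P}(D))\simeq H^0(Z_t,\Omega^d).$$
This proves (i).

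On the locus $f_1\ne0$, the projection $\mathcal Z'\to\mathbf P$ is an open embedding. There $\mathcal Z'$ is smooth and its fiber over $0$ has simple normal crossings. Let $\mathcal Z\to\mathcal Z'$ be an equivariant log resolution of $\mathcal Z'$ and this fiber, which is an isomorphism over that locus and over $T\setminus\{0\}$. It exists because the resolution of [2] preserves the simple normal crossing locus and commutes with automorphisms. The 0-dimensional strata of $D$ are then strata of $Z_0$. The 1-dimensional strata of $Z_0$ through them are strict transforms of those of $D$, and hence are rational.

To a form (4.4.1) with rational $\ell$, assign its iterated residues at the 0-dimensional strata of $D$. A residue changes sign when two of the branches are exchanged. So we get an equivariant map from $\tau$ to the rational $d$-chains of the dual complex of $Z_0$. The image consists of cycles, by the residue theorem on each 1-dimensional stratum.

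This map is injective. Indeed, up to nonzero factors the residues are the values of $\ell$ at the tuples $(e_{a_j}-e_{b_j})_j$ with $a_j\ne b_j$ in $I_j$, and the vectors $e_a-e_b$ span $V_j$.

Finally, apply (4.1.1) to $Y\times Z_0$. There is no term in degree $d+1$, so $h_d(Y\times Z_0)$ is the kernel of
$$\bigoplus_{\dim E=0}CH_0(Y)_{\mathbb Q}\otimes\operatorname{or}(E)\to\bigoplus_{\dim E=1}CH_0(Y\times E)_{\mathbb Q}\otimes\operatorname{or}(E),$$
where $E$ runs over the strata of $Z_0$. For a rational curve $E$ we have $CH_0(Y\times E)=CH_0(Y)$. So the kernel contains $\tau\otimes CH_0(Y)_{\mathbb Q}$, which proves (ii). ∎

## 5. Zero-cycles

**5.1. Theorem.** *Assume* (B). *Let a finite group $G$ act, not necessarily faithfully, on a smooth projective variety $Y$, and let $\tau$ be an elementary representation of $G$. Suppose that $b(Y)^G$ has no forms of positive degree, and that $b(Y)[\tau]$ has no forms of any degree. Then $CH_0(b(Y)[\tau])=0$.*

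*Proof.* Take $\mathcal Z$ as in (4.4). For $t\ne0$, the space of invariant $p$-forms on $Y\times Z_t$ is
$$H^0(Y,\Omega^p)^G\oplus\bigl(\tau\otimes H^0(Y,\Omega^{p-d})\bigr)^G.$$
It vanishes for $p>0$ by hypothesis. Applying (B) to a smooth projective model of $(Y\times Z_t)/G$, we get
$$CH_0(Y\times Z_t)^G_{\mathbb Q}=\mathbb Q.$$
Lemma (4.2) for $\mathcal W=Y\times\mathcal Z$ now gives $h_d(Y\times Z_0)^G=0$, since $d\ge1$. By (4.4)(ii), this group contains $(\tau\otimes CH_0(Y)_{\mathbb Q})^G$. ∎

**5.2. Proof of Theorem (0.1).** Each of (b), (c), (d) contains (a): take respectively $X$ a point, $\sigma=\mathrm{id}$ with $R=1$, and $m=1$. So we assume (B) and prove the other three assertions.

*Proof of* (b). Replacing $X$ by $X\times\mathbb P^r$, we may assume that the map is generically finite. We may also assume that its degree is at least 2.

Choose a generically finite map $X\dashrightarrow\mathbb P^n$. Let $Y$ be an equivariant smooth projective model of the Galois closure of $\mathbb C(X')/\mathbb C(\mathbb P^n)$, with group $G_0$. Let $H'\subset H$ be the subgroups corresponding to $X'$ and $X$, and put
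$$I_1=G_0/H',\qquad\rho=\operatorname{Ker}\bigl(\mathbb Q^{G_0/H'}\to\mathbb Q^{G_0/H}\bigr).$$
By (1.1.1), $b(X')=b(X)\oplus b(Y)[\rho]$. By hypothesis $b(Y)[\rho]$ has no forms, and we have to show that its $CH_0$ vanishes.

The representation $\rho$ need not be elementary, so we enlarge the group. Let $K$ be the group of permutations of $I_1$ which preserve each fiber of $I_1\to G_0/H$. It is normalized by the action of $G_0$, so $G=K\rtimes G_0$ acts on $I_1$. Let $G$ act on $Y$ through $G/K=G_0$. Put
$$I_2=G/G_0,\qquad\tau=V_1\otimes V_2.$$

The group $K$ acts simply transitively on $I_2$, and $G_0$ fixes a point of $I_2$. Evaluation at this point gives an isomorphism of $G_0$-modules $(V_1\otimes\mathbb Q^{I_2})^K\simeq V_1$. Since $\mathbb Q^{I_2}=V_2\oplus\mathbb Q$, we get
$$\tau^K\simeq V_1/V_1^K\simeq\rho.$$
Thus $b(Y)[\tau]\simeq b(Y)[\rho]$, and $b(Y)^G=b(\mathbb P^n)=\mathbf 1$. The assertion follows from (5.1).

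*Proof of* (c). Let $\Phi_N$ be the $N$-th cyclotomic polynomial. It is enough to show that $\Phi_N(\sigma)$ is injective on $CH_0(X)^0_{\mathbb Q}$ whenever it is injective on the forms of positive degree. For $N=1$ this is (B) for a model of $X/\langle\sigma\rangle$.

Let $N\ge2$. The kernels in question consist of $\sigma^N$-invariants, so we may replace $X$ by a model of $X/\langle\sigma^N\rangle$. We may then assume that $\sigma$ has order exactly $N$.

Choose a generically finite map $X/\langle\sigma\rangle\dashrightarrow\mathbb P^n$. Let $Y$ be an equivariant smooth projective model of the Galois closure of $\mathbb C(X)/\mathbb C(\mathbb P^n)$, with group $G_0$. Let $I_0$ be the $G_0$-set corresponding to $X$. It has a commuting action of $\langle\sigma\rangle$.

For each prime $p\mid N$, let $K_p\subset\langle\sigma\rangle$ be the subgroup of order $p$. Put $K=\prod K_p$ and $G=G_0\times K$. Let $G$ act on $Y$ through $G_0$, and on $I_p=K_p$ by translation through $K_p$. Put
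$$\tau=V_0\otimes\bigotimes_{p\mid N}V_p.$$

The complexification of $\bigotimes_pV_p$ is the sum of the characters of $K$ which are nontrivial on every $K_p$, each occurring once. A character of $\langle\sigma\rangle$ is faithful exactly when it is nontrivial on every $K_p$. So $\tau^K$ is isomorphic, as a $G_0$-module, to the kernel of $\Phi_N(\sigma)$ on $\mathbb Q^{I_0}$. Hence $b(Y)[\tau]$ is the kernel of $\Phi_N(\sigma)$ on $b(X)$, and (5.1) applies.

*Proof of* (d). Let $Y_1$ be an equivariant smooth projective model of the Galois closure of a general projection $X\to\mathbb P^n$ of degree $k\ge2$. Its group is $\mathfrak S_k$, as in (2.2). Put
$$Y=Y_1^m,\qquad G=\mathfrak S_k^m\rtimes\mathfrak S_m,\qquad\tau=\varepsilon\otimes V^{\otimes m},$$
where $\varepsilon$ is the character $\operatorname{sgn}^{n+1}$ of the quotient $\mathfrak S_m$. This representation is elementary, and $Y/G$ is unirational. By (2.2.1), $b(Y)[\tau]$ is the $\varepsilon$-isotypic part of $\tilde b(X)^{\otimes m}$.

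The only forms on $\tilde b(X)$ are those of degree $n$. The geometric action of $\mathfrak S_m$ on $H^0(X,\Omega^n)^{\otimes m}$ is the permutation action multiplied by $\operatorname{sgn}^n$. So the space of forms on $b(Y)[\tau]$ is $\bigwedge^mH^0(X,\Omega^n)$, which vanishes since $m>p_g(X)$.

By (5.1) we get $CH_0(b(Y)[\tau])=0$, and this group contains the cycle in (d). This completes the proof of (0.1). ∎

**5.3. Remarks.** (i) If $H^0(X,\Omega^p)=0$ for all $p\ge2$, the Albanese image of $X$ is a point or a smooth curve of genus $q(X)$. So (0.1)(b) and [23] show that (B) also implies $T(X)=0$ for such $X$.

(ii) The variety to which (B) is applied in (5.1) has large dimension, even when $X$ is a surface. Thus the surface case of (B) gives no instance of (b), (c) or (d) by this method.

(iii) The proof of (0.1) treats direct factors cut out by dominant maps and by the finite group actions above. We do not know whether (B) implies the analogous assertion for the image of an arbitrary idempotent correspondence.
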